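\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Theorem 1}
\newenvironment{claimproof}
  {\par\noindent\emph{Proof of the Claim.}\ }
  {\hfill$\blacksquare$\par\medskip}
\newcommand{\B}{\mathbb{B}}
\newcommand{\reach}{\textsc{Reachability}}
\newcommand{\conv}{\textsc{Convergence}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}

\title{A Short Hardness Proof for Synchronous Dynamical Systems\\
of Treewidth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A synchronous dynamic system is a network of Boolean nodes that all update
their states at once. Eiben, Ganian, Hamm and Korchemna proved that deciding
whether such a system reaches a given configuration, or reaches a fixed
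point, is \PSPACE-complete on networks of treewidth $2$ and maximum
in-degree $3$. Their proof evaluates a quantified Boolean formula with the
help of an intricate counter.

We give a short, self-contained proof that needs no counter. We write the
run of a Turing machine as a bit sequence obeying one recurrence, and obtain
the network by gluing the leaves of a formula for this recurrence to its
root. The same argument lowers the in-degree to $2$ and bounds the
bandwidth.
\end{abstract}

\section{Introduction}

Synchronous dynamic systems (SyDS) describe processes, such as the spread of
an opinion or an infection, in which the members of a network repeatedly
react to their neighbours. Each node of a directed graph stores a bit, and
in every round it recomputes this bit from its own state and those of its
in-neighbours. Once a starting configuration is fixed, two basic questions
arise. \reach\ asks whether a prescribed configuration ever appears, and
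\conv\ asks whether the system ever stops changing.

Both questions are hard. Chistikov et al.~\cite{CLPT} proved that \conv\ is
\PSPACE-complete, and Rosenkrantz et al.~\cite{RMRS} proved the same for
\reach\ on acyclic networks. For networks of bounded treewidth and degree,
the hardness of \reach\ goes back to Barrett et al.~\cite{BHMRRS}, with
large constants. The work closest to ours is that of Eiben, Ganian, Hamm and
Korchemna~\cite[Theorem~1]{EGHK}, who showed that both problems are
\PSPACE-complete for treewidth $2$ and maximum in-degree~$3$.

Their proof has several layers. It first builds a counter on a directed
path, whose analysis takes twelve explicit period vectors and an induction
with four cases. Copies of this counter drive a binary counter, which in
turn schedules the evaluation of a quantified Boolean formula in the manner
of~\cite{RMRS}. A control node freezes the system if the formula is true,
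and a last transformation reduces the in-degree while keeping all parts
synchronised.

\smallskip
\noindent\textbf{Contribution.}\quad
We dispense with all of these layers and prove a slightly stronger statement
directly from the definition of \PSPACE.

\begin{theorem}\label{thm:main}
On SyDS whose network has treewidth at most $2$ and maximum in-degree at
most $2$, both \reach\ and \conv\ are \PSPACE-complete.
\end{theorem}

As in~\cite{EGHK}, our network is a forest together with one extra node.
There, the extra node is idle until the computation has ended, so the forest
must sustain an exponentially long computation on its own. We instead send
the entire computation through the extra node, one bit per time step. Each
bit is a fixed function of constantly many bits sent much earlier, so the
forest only has to delay those bits and evaluate one fixed formula.
Table~\ref{tab:results} compares the resulting networks.

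\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & Treewidth & In-degree & Bandwidth\\
\midrule
Barrett et al.~\cite{BHMRRS} & bounded & bounded & bounded\\
Eiben et al.~\cite{EGHK} & $2$ & $3$ & unbounded\\
Theorem~\ref{thm:main} and Corollary~\ref{cor:band}
  & $\mathbf{2}$ & $\mathbf{2}$ & \textbf{bounded}\\
\bottomrule
\end{tabular}
\caption{The networks produced by the three \PSPACE-hardness reductions.}
\label{tab:results}
\end{table}

\section{Preliminaries}

We write $\B=\{0,1\}$, and $\delta^-(v)$ for the set of in-neighbours of a
node $v$.

\paragraph{Synchronous Dynamic Systems.}
A \emph{SyDS} is given by a simple directed graph $G$, its \emph{network},
and a \emph{local function} $f_v\colon\B^{\delta^-(v)\cup\{v\}}\to\B$ for
every node $v$. As our in-degrees are bounded, these functions can be given
by truth tables. A \emph{configuration} $x$ assigns a bit $x_v$ to every
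node. Its \emph{successor} assigns to $v$ the value of $f_v$ on the
restriction of $x$ to $\delta^-(v)\cup\{v\}$. A \emph{fixed point} is a
configuration equal to its successor. The configurations \emph{reachable}
from $x$ are those obtained by taking the successor zero or more times.

\begin{center}
\fbox{\parbox{0.9\linewidth}{\reach\\[3pt]
Input: A SyDS and two configurations $x$ and $y$.\\
Task: Decide if $y$ is reachable from $x$.}}

\medskip
\fbox{\parbox{0.9\linewidth}{\conv\\[3pt]
Input: A SyDS and a configuration $x$.\\
Task: Decide if some fixed point is reachable from $x$.}}
\end{center}

\paragraph{Treewidth and Bandwidth.}
Both parameters refer to the underlying undirected graph. The only fact we
need about treewidth is that it is at most $2$ if deleting one node leaves a
forest: add that node to every bag of a width-$1$ decomposition of the
forest. A graph has \emph{bandwidth} at most $\beta$ if its nodes can be
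listed so that adjacent nodes are at most $\beta$ places apart.

\paragraph{Recurrences.}
Let $F\colon\B^k\to\B$ and $N\ge k$. A \emph{seed} $b_0\dots b_{N-1}\in\B^N$
\emph{generates} the infinite bit sequence determined by
\begin{equation}\label{eq:rec}
b_{t+N}=F(W_t)\quad\text{for all }t\ge0,
\qquad\text{where }W_t=(b_t,\dots,b_{t+k-1}).
\end{equation}
We call $W_t$ the \emph{window} at position $t$.

\section{The Recurrence and Hardness for Treewidth}

We first show that a recurrence with a fixed function $F$ can follow a
polynomial-space computation. The ingredients are classical. Reading a
computation table row by row and using its locality is a standard device
(see, e.g.,~\cite{MS}), and so are self-synchronising codes.
Equation~\eqref{eq:rec} describes a feedback shift register, which
Wolfram~\cite[p.~1088]{Wolfram} views as a cellular automaton with a spiral
boundary. It is also a lag system in the sense of Wang~\cite{Wang}, and
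Schuurmans et al.~\cite{SDZ} simulate linear bounded automata by
length-preserving lag systems over larger alphabets. We prove the binary
version that we need in full.

\begin{lemma}\label{lem:rec}
For every $L\in\PSPACE$ there are $k\ge1$ and $F\colon\B^k\to\B$ with
$F(0,\dots,0)=0$ such that the following holds for every constant $c\ge k$.
Given a word $w$, one can compute in polynomial time a seed of length $N>c$
whose generated sequence
\begin{itemize}
\item is eventually zero if $w\in L$, and
\item is not eventually constant if $w\notin L$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a deterministic one-tape Turing machine $M$ that uses polynomial space,
halts with a blank tape on inputs in $L$, and runs forever on all other
inputs. (Take a decider for $L$ that marks the cells it uses. Let it erase
its tape upon acceptance and loop upon rejection.) Given $w$, choose $m>c$,
polynomial in $|w|$, such that the input and all visited cells lie strictly
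inside the segment of $m$ cells centred at the initial head position.

Describe this segment at each time step by a \emph{row} of $m$ letters. A
letter records the content of a cell, together with the state of $M$ if the
head is on that cell and $M$ has not halted. Name the letters
$0,\dots,q-1$, where $0$ is a blank with no state recorded. If $w\in L$,
all rows from the halting time onwards are $0^m$. If $w\notin L$, every row
contains a nonzero letter.

Each letter is determined by the three nearest letters of the previous row,
through a function $g$ that depends only on $M$ and satisfies $g(0,0,0)=0$.
Hence the concatenation $s_0s_1s_2\dots$ of all rows satisfies
\[
s_{i+m}=g(s_{i-1},s_i,s_{i+1})\qquad\text{for all }i\ge1.
\]
This also holds where two rows meet, since every row begins and ends with
$0$, which is also the letter of the cells just outside the segment.

Replace each letter $a$ by the $q$-bit \emph{block} $1^a0^{q-a}$, and call
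the resulting sequence $b_0b_1b_2\dots$. If $w\in L$, it is eventually zero.
Otherwise it has infinitely many ones, and also infinitely many zeros
because every block ends with $0$. Moreover,
\begin{equation}\label{eq:sync}
b_{j-1}b_j=01
\iff
\text{the block of a nonzero letter starts at position }j
\qquad(j\ge1).
\end{equation}

Put $k=4q$ and $N=q(m+2)$. The first $N$ bits come from the first two rows,
so they can be computed in polynomial time. It remains to find $F$
satisfying~\eqref{eq:rec}. Write $t=qi+r$ with $0\le r<q$. Then
$t+N=q(i+2+m)+r$, and therefore
\begin{equation}\label{eq:bit}
b_{t+N}=1\iff r<g(s_{i+1},s_{i+2},s_{i+3}).
\end{equation}
The window $W_t$ covers the blocks of $s_{i+1},s_{i+2},s_{i+3}$ and the bit
before them.
\begin{itemize}
\item If $01$ does not occur in $W_t$, then these three letters are $0$
by~\eqref{eq:sync}, so $b_{t+N}=0$.
\item If $01$ occurs in $W_t$, then it marks a block boundary
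by~\eqref{eq:sync}. All blocks have length $q$, so from $W_t$ alone we can
read off $r$ and the three letters, and~\eqref{eq:bit} gives $b_{t+N}$.
\end{itemize}
This rule for obtaining $b_{t+N}$ from $W_t$ depends only on $M$. We take it
as $F$, with value $0$ on all tuples that never arise as windows. In
particular, $F(0,\dots,0)=0$.
\end{proof}

We now turn the recurrence into a network. Evaluating a formula for $F$
takes one time step per level, and there is ample time for this because
$b_{t+N}$ is due long after $W_t$ is known. Spreading a delay over the gates
of a circuit is the idea of retiming~\cite{LS}, and paths of copying nodes
also serve as delays in~\cite{EGHK}.

\begin{restated}
On SyDS whose network has treewidth at most $2$ and maximum in-degree at
most $2$, both \reach\ and \conv\ are \PSPACE-complete.
\end{restated}

\begin{proof}
A system with $n$ nodes has $2^n$ configurations, so simulating $2^n$ steps
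solves both problems in polynomial space.

For hardness, let $L\in\PSPACE$ and take $k$ and $F$ from
Lemma~\ref{lem:rec}. Fix a formula for $F(X_0,\dots,X_{k-1})$ with at least
one gate, built from variables by negations and binary conjunctions and
disjunctions. View it as a tree with one leaf per occurrence of a variable
and with all arcs directed towards the root. The \emph{depth} of a node is
its distance from the root; let $h$ be the largest depth. Given $w$, apply
Lemma~\ref{lem:rec} with $c=k+h$ to obtain a seed of length $N>k+h$. We
build the network in two steps.
\begin{enumerate}
\item For every leaf, say labelled $X_i$, subdivide its outgoing arc with
identity gates until the leaf has depth exactly $N-i$. Call the resulting
formula $T$; it still computes $F$.
\item Identify all leaves of $T$ with its root $z$. Call the resulting
network $G$.
\end{enumerate}
For example, the formula $X_0\wedge X_1$ becomes two directed cycles, of
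lengths $N$ and $N-1$, that meet in $z$.

The nodes of $G$ are the gates of $T$, and the local function of a node
applies its gate to its in-neighbours. Each leaf arc is subdivided at least
twice, so $G$ is simple. Leaves have no incoming arcs, so all in-degrees
remain at most $2$. Finally, $G-z$ is a subgraph of the tree $T$, so $G$ has
treewidth at most $2$.

We can write down the whole trajectory of this system. For a node $v$ of
$T$, let $d(v)$ be its depth and let $F_v\colon\B^k\to\B$ be the function
computed by the subformula rooted at $v$.

\begin{claim}\label{cl:run}
For every bit sequence satisfying~\eqref{eq:rec} and every $t\ge0$, the
values
\[
x^t_v=F_v\bigl(W_{t+d(v)}\bigr)
\]
form a configuration $x^t$ of $G$ with $x^t_z=b_{t+N}$, and its successor is
$x^{t+1}$.
\end{claim}

\begin{claimproof}
The root receives the value $F(W_t)=b_{t+N}$. A leaf labelled $X_i$ receives
$b_{t+(N-i)+i}=b_{t+N}$. Thus the identified nodes agree, and $x^t$ is well
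defined on $G$. The children $u$ of a gate $v$ have depth $d(v)+1$, so they
hold the values $F_u(W_{t+1+d(v)})$. Applying the gate to them gives
$F_v(W_{t+1+d(v)})=x^{t+1}_v$.
\end{claimproof}

As $F(0,\dots,0)=0$, the all-zero sequence satisfies~\eqref{eq:rec}. By
Claim~\ref{cl:run}, the configuration $y$ with $y_v=F_v(0,\dots,0)$ is
therefore a fixed point. This is our target. Our starting configuration is
$x^0$ for the sequence generated by the seed. It depends only on
$b_0,\dots,b_{N+k-1}$, and $G$ has $O(N)$ nodes, so the whole instance can
be computed in polynomial time.

If $w\in L$, then all windows are eventually zero, so $x^t=y$ for large $t$
and both problems have answer yes. If $w\notin L$, then $x^t_z=b_{t+N}$
changes infinitely often. Hence no fixed point is reached, and in particular
$y$ is not, so both problems have answer no.
\end{proof}

The networks in~\cite{EGHK} have unbounded bandwidth, because their control
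node is adjacent to all other nodes. Our construction avoids this without
any modification.

\begin{corollary}\label{cor:band}
There is a constant $\beta$ such that Theorem~\ref{thm:main} remains true if
the network must also have bandwidth at most $\beta$, and hence bounded
pathwidth and degree.
\end{corollary}

\begin{proof}
Apply the reduction to one fixed \PSPACE-complete language. Every resulting
network is a subdivision of the network $H$ obtained for $N=k+h+1$. A path
replacing an arc of $H$ contains at most two nodes at any given undirected
distance from $z$. Listing the nodes by this distance therefore shows that
the bandwidth is at most $4|E(H)|$.
\end{proof}

\section{Concluding Remarks}

The hardness of \reach\ and \conv\ at treewidth $2$ already appears on the
subdivisions of a single network. The length of the input determines the
lengths of the subdividing paths, and its content enters only through the
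starting configuration. We have not tried to optimise the size of this
network, so the constant in Corollary~\ref{cor:band} is large.

The path counter of~\cite{EGHK} keeps its separate interest, since it
achieves an exponential period on an acyclic network, whereas our argument
relies on feedback through $z$. It would be interesting to know whether the
two problems remain hard when the treewidth or the in-degree is lowered
to~$1$.

\end{document}
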